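# Graded two-matrix model and $c=1$ string theory on the orbifold line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the correspondence between bilinear two-matrix models and $c=1$ string theory from the circle to the orbifold $S^1/\mathbb Z_2$, and solve the orbifold model for every radius and every genus. Its partition function is determined by a nonlinear string equation, a reduction of the lattice KdV equation. From it we prove, in all genera, T-duality and the equality with the circle at the Kosterlitz–Thouless point. We also express all tachyon correlation functions through the solution of this equation.

## 1. Introduction

Bonora and Xiong [1] identified the constraints, the genus 0 tachyon correlators and the Toda hierarchy of the bilinear two-matrix model with those of the $c=1$ string on the self-dual circle. The circle is now understood for any radius $R$ and any genus. Its free energy [2], its Toda structure [3] and its string equation [4] are known, as are matrix integrals for its correlators [5]. An intersection-theoretic form of the $c=1$ amplitudes was proposed recently [6].

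The circle is only one of the two lines of $c=1$ conformal theories [7]. The other, the orbifold $S^1/\mathbb Z_2$, is much less developed as a string theory. Special radii are described by Kostov's affine $D$ models [8]. Betzios, Gürsoy and Papadoulaki [9] constructed the matrix model for general $R$ and reduced it to an integral kernel. They matched the twisted torus amplitude at large $R$ and suggested a Pfaffian integrable structure. To our knowledge, the higher genus free energies, the string equation and the higher genus tachyon correlators have not been obtained.

In this letter we obtain them. Take the self-dual radius to be 1, let $\mu$ be the cosmological constant, and put $\epsilon_\pm=\frac i2(1\pm\frac1R)$. There is a unique series $u=\frac12\sqrt\mu\,(1+\sum_{k\ge1}c_k\mu^{-2k})$ such that
$$
U_+U_-=\mu,\qquad U_\pm(\mu)=u(\mu+\epsilon_\pm)+u(\mu-\epsilon_\pm),\tag{1.1}
$$
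because each $c_k$ first appears linearly. We prove that, to all orders in $1/\mu$, the orbifold partition function satisfies
$$
\frac{Z(\mu+\epsilon_+)\,Z(\mu-\epsilon_+)}{Z(\mu+\epsilon_-)\,Z(\mu-\epsilon_-)}=U_-(\mu).\tag{1.2}
$$
On the circle the right hand side is just $\mu$.

In section 2 we define the model and show that its genus expansion is governed by a $2\times2$ linear problem. In section 3 we derive (1.1) and (1.2) from that problem, and deduce the dualities. Section 4 deals with the tachyons. Our tools are the Riemann–Hilbert treatment of integrable kernels [10], the Deift–Zhou method [11], and the Schlesinger transformations of Jimbo, Miwa and Ueno [12].

## 2. The graded two-matrix model and its linear problem

We keep the action of [1] and change the measure:
$$
Z_n=\text{const}\int dM_1dM_2\,e^{{\rm Tr}(V_1(M_1)+V_2(M_2)+gM_1M_2)},\qquad 
M_\alpha=\Omega_\alpha\begin{pmatrix}A_\alpha&0\\0&B_\alpha\end{pmatrix}\Omega_\alpha^{-1}.
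$$
Here $A_\alpha,B_\alpha$ are Hermitian $n\times n$ matrices, $\Omega_\alpha\in U(2n)$, and $dM_\alpha=dA_\alpha dB_\alpha d\Omega_\alpha$. For quadratic potentials the integrand is the oscillator propagator between the two fixed points of the orbifold. This is the model of [9] in the regular representation.

Let us recall its reduction to fermions. The angular integral gives a determinant of the kernel $T(\lambda,\lambda')=e^{V_1(\lambda)+V_2(\lambda')+g\lambda\lambda'}$. For each matrix it leaves the factor
$$\Delta(a)^2\Delta(b)^2/\Delta(a,b)=\pm\det\,[1/(a_i-b_j)].$$
Such factors are generated by the state $|B\rangle=\exp\big(\frac12\iint k\,c^\dagger c^\dagger\big)|0\rangle$, where $k(\lambda,\lambda')=1/\pi(\lambda-\lambda')$, that is $k=-i\,{\rm sgn}\,p$. With the corresponding normalization,
$$
Z=\sum_nZ_n=\langle B|T|B\rangle=\det(1-kTkT^t)^{1/2}.\tag{2.1}
$$

We define the scaling limit in the usual way. We take $T=e^{-\pi R(H+\mu)}$ with $H=\frac12(p^2-\lambda^2)$, keep the states on one side of the barrier, neglect tunnelling, and give the Fermi sea a large finite depth $\Lambda$.

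To make this explicit, let $\psi_E^\pm(p)$ be the even and odd normalized eigenfunctions with $H=-E$. They solve $\psi''+(p^2+2E)\psi=0$. Up to tunnelling factors $1+O(e^{-2\pi E})$, the parabolic cylinder functions [13] have
$$
\psi^+_E(0)=(\sqrt2\pi)^{-1/2}e^{-\varphi(E)},\qquad \partial_p\psi^-_E(0)=(\sqrt2/\pi)^{1/2}e^{\varphi(E)},
$$
where
$$
\varphi(E)=\frac{\Theta(iE)+\Theta(-iE)}2,\qquad 
\Theta(s)=\frac12\ln\frac{\sqrt2\,\Gamma(\frac34+\frac s2)}{\Gamma(\frac14+\frac s2)} .
$$
The Wronskian identity gives
$$2\int_0^\infty\psi_E^+\psi_{E'}^-\,dp=-\frac{\psi_E^+(0)\,\partial_p\psi^-_{E'}(0)}{E-E'}$$
plus a multiple of $\delta(E-E')$. Between the one-sided states $(\psi_E^+-i\psi_E^-)/\sqrt2$ the delta functions cancel, and we are left with the principal value kernel
$$
k(E,E')=\frac{\cosh(\varphi(E)-\varphi(E'))}{\pi(E-E')}.\tag{2.2}
$$

For the cutoff, let $\chi$ be a smooth step from 0 on $(-\infty,1]$ to 1 on $[2,\infty)$. We replace $T=e^{\pi R(E-\mu)}$ by $f=w^2=\tan\vartheta$, where
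$$
\vartheta(E)=\chi(E)^2\chi(\Lambda-E)^2\,\vartheta_\mu(E),\qquad \vartheta_\mu(E)=\arctan e^{\pi R(E-\mu)} .
$$
We let $\mu\to\infty$ at fixed $R$, with $\Lambda$ growing faster than any power of $\mu$ and $\ln\Lambda=o(\mu)$. Derivatives in $\mu$ are taken at fixed $\Lambda$. The expansion will not depend on $\chi$ or $\Lambda$.

The operator $K=wkw$ is bounded, real and antisymmetric. In terms of it, (2.1) becomes
$$
\ln Z=\tfrac12F_{\rm circ}+F_{\rm tw},\qquad 
F_{\rm tw}=\tfrac12\ln\det\big[(1-K^2)(1+f^2)^{-1}\big].\tag{2.3}
$$
Here $F_{\rm circ}={\rm Tr}\ln(1+f^2)$ is the free energy on the circle. Its universal part [2] is the series $-\frac R2\mu^2(\ln\mu-\frac32)-\frac1{24}(R+\frac1R)\ln\mu+\dots$ determined by
$$
-4\sin\frac{\partial_\mu}2\,\sin\frac{\partial_\mu}{2R}\;F_{\rm circ}=\ln\mu.\tag{2.4}
$$
The twisted part $F_{\rm tw}$ involves an ordinary Fredholm determinant, since the commutator of the Hilbert transform with a smooth function of compact support is trace class. It is this part that we have to compute.

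### 2.1 The Riemann–Hilbert problem

Let $C\zeta(z)=\frac1{2\pi i}\int\frac{\zeta(E)\,dE}{E-z}$, with boundary values $C_\pm$. Then $C_+-C_-=1$, and ${\cal H}=C_++C_-$ satisfies ${\cal H}^2=1$. With $\sigma_j$ the Pauli matrices, set
$$
v=\tfrac1{\sqrt2}(1,1)^t,\qquad {\bf p}=e^{\varphi\sigma_3}v,\qquad {\bf q}=v^te^{-\varphi\sigma_3}.
$$
Then ${\bf qp}=1$ and $K=-iw\,{\bf q}{\cal H}{\bf p}\,w$. Let $Y(z)$ be analytic off the real axis, with
$$
Y_+=Y_-J,\qquad Y(\infty)=1,\qquad 
J=\frac{1+if{\bf pq}}{1-if{\bf pq}}=e^{i\vartheta}\,e^{\varphi\sigma_3}e^{i\vartheta\sigma_1}e^{-\varphi\sigma_3}.\tag{2.5}
$$
Its existence for large $\mu$ is shown in section 2.3. Its boundary values are smooth because $J$ is. The vectors
$$
{\bf a}=\frac{Y_\pm{\bf p}}{1\pm if},\qquad {\bf b}=(1\pm if)\,{\bf q}Y_\pm^{-1}
$$
do not depend on the sign, and ${\bf ba}=1$.

To solve $(1-K)\eta=\zeta$, put ${\bf y}=C({\bf p}w\eta)$. The equation reads $\eta+iw{\bf q}({\bf y}_++{\bf y}_-)=\zeta$. Multiplying by ${\bf p}w$ gives
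$$(1+if{\bf pq}){\bf y}_+-(1-if{\bf pq}){\bf y}_-={\bf p}w\zeta .$$
Hence $Y{\bf y}=C({\bf a}w\zeta)$. Substituting back, we find
$$
(1-K)^{-1}=\frac1{1+f^2}+r,\qquad 
r(E,E')=\frac{w(E)w(E')\,{\bf b}(E){\bf a}(E')}{\pi(1+f(E)^2)(E-E')}.\tag{2.6}
$$
Since $1+K$ is the transpose of $1-K$, the operator $G=(1-K^2)^{-1}$ satisfies
$$
G=\frac1{1+f^2}+\frac{r+r^t}2,\qquad KG=\frac{r-r^t}2.\tag{2.7}
$$

Now denote $\partial_\mu$ by a dot and let $j=\dot w/w$, so that $\dot K=jK+Kj$. Differentiating (2.3),
$$
\dot F_{\rm tw}=-\tfrac12{\rm Tr}\Big[G(jK^2+2KjK+K^2j)+\frac{4jf^2}{1+f^2}\Big]
=2\,{\rm Tr}\;j\Big[\frac1{1+f^2}-G\Big].
$$
The last step discards three commutators, whose traces vanish for the following reason. Modulo trace class operators, the entries of $[G,jK^2]$ and $[GK^2,j]$ are multiplication operators, so these two are traceless. The entries of $[GK,jK]$ are, in the same sense, of the form $m{\cal H}$ and $n{\cal H}$, with $m,n$ smooth and compactly supported. We have
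$$[m{\cal H},n{\cal H}]=m[{\cal H},n]{\cal H}-n[{\cal H},m]{\cal H}.$$
Since ${\cal H}$ anticommutes with $[{\cal H},n]$, the first term has trace $\frac12{\rm Tr}[{\cal H},m][{\cal H},n]$. This is symmetric in $m$ and $n$, so the second term cancels it.

The kernel $\frac12(r+r^t)$ is smooth, with diagonal $-\frac f{\pi(1+f^2)}\big[{\bf ba}'+\frac12(\ln(1+f^2))'\big]$. Averaging the two expressions for ${\bf a}$ and ${\bf b}$, we obtain the exact formula
$$
\dot F_{\rm tw}=\frac1{2\pi}\int dE\;\dot\vartheta\,\sum_\pm{\bf q}Y_\pm^{-1}(Y_\pm{\bf p})'.\tag{2.8}
$$

### 2.2 The formal linear problem

Introduce the series
$$
\theta_\epsilon(z)=\frac1{4\cosh(\epsilon\partial_z/2)}\ln z=\frac14\ln z+\frac{\epsilon^2}{32z^2}+\dots,
$$
which is characterized by
$$
\theta_\epsilon(z+\tfrac\epsilon2)+\theta_\epsilon(z-\tfrac\epsilon2)=\tfrac12\ln z.\tag{2.9}
$$
The function $\Theta$ obeys (2.9) with $\epsilon=1$. By Stirling's formula it is therefore asymptotic to $\theta_1$, and $\varphi(z)\sim\theta_i(z)$.

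The same series appears at the Fermi level. Define
$$
\gamma(z)=-\Theta(\mp iR(z-\mu))+\tfrac14\ln R\pm\tfrac{i\pi}8,\qquad \pm{\rm Im}\,z>0.\tag{2.10}
$$
The reflection formula for $\Gamma$ gives $\gamma_+-\gamma_-=i\vartheta_\mu$. For large $|z-\mu|$ we have $\gamma(z)\sim-\theta_{i/R}(\mu-z)$.

We are thus led to the following problem. Take two points $x<y$, put $\mu=y-x$, and let $\epsilon_1,\epsilon_2$ be formal parameters. On the plane cut along $(-\infty,x]\cup[y,\infty)$ we seek a matrix $\Psi(z)$, a power series in $\epsilon_1^2,\epsilon_2^2$, such that
$$
\begin{aligned}
\Psi&=\Phi_x(z)\,e^{\theta_{\epsilon_1}(z-x)\sigma_3}&&\text{near }x,\\
\Psi&=\Phi_y(z)\,e^{-\theta_{\epsilon_2}(y-z)\sigma_1}&&\text{near }y,\\
\Psi&=\Phi_\infty(z)\,z^{\sigma_3/4}e^{i\pi\sigma_1/4}&&\text{near }\infty,\ {\rm Im}\,z>0 .
\end{aligned}\tag{2.11}
$$
Each $\Phi$ is to be analytic and invertible at its point, order by order, and $\Phi_\infty(\infty)=1$. We define $u$ as the lower left entry of the coefficient of $1/z$ in $\Phi_\infty$.

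At order zero, take
$$
\Psi^\circ=\kappa^{-\sigma_1/2}\Big(\frac{1-\kappa}{1+\kappa}\Big)^{\sigma_3/4},\qquad \kappa=\sqrt{\frac{y-z}{\mu}}.
$$
The condition at $x$ holds because $1-\kappa$ has a simple zero there. Near $y$,
$$
\Psi^\circ=(\cosh t-\kappa^{-\sigma_1}\sigma_3\sinh t)\,\kappa^{-\sigma_1/2},\qquad t=\tfrac12{\rm artanh}\,\kappa,
$$
and the bracket is regular and even in $\kappa$. Near infinity the same formula holds with $t=\frac12{\rm artanh}\,\kappa^{-1}$ and an extra factor $e^{i\pi\sigma_3/4}$ on the right. Both $z^{-\sigma_1/4}e^{i\pi\sigma_3/4}$ and $z^{\sigma_3/4}e^{i\pi\sigma_1/4}$ equal a constant matrix times $z^{-\sigma_2/4}$. So $C_0\Psi^\circ$ solves (2.11) at this order, for a suitable $z$-independent $C_0$. Expanding its lower row gives $u=\frac12\sqrt\mu$.

At higher orders write $\Psi=C_0S\Psi^\circ$, with $S=1+\sum_{k\geq1} S_k$ and $S_k$ of degree $k$ in $\epsilon_1^2,\epsilon_2^2$. The condition at $x$ says that
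$$S\cdot\Psi^\circ e^{-(\theta_{\epsilon_1}-\theta_0)(z-x)\,\sigma_3}(\Psi^\circ)^{-1}$$
is regular there. The second factor is $1+O(\epsilon_1^2)$ and has meromorphic coefficients. The polar part of $S_k$ at $x$ is therefore fixed by the lower orders, and likewise at $y$. These polar parts and $S_k(\infty)=0$ determine a unique rational $S_k$.

Thus $\Psi$ exists, and $\det\Psi=1$ by Liouville's theorem. The construction is covariant under translations and rescalings. In particular $u/\sqrt\mu$ is a series in $\epsilon_1^2/\mu^2$ and $\epsilon_2^2/\mu^2$.

Following [12], define a tau function by
$$
\partial_\mu\ln\tau=\tfrac12\,{\rm Res}_{z=y}\,{\rm Tr}(\Psi'\Psi^{-1})^2=-\tfrac12\,{\rm Res}_{z=x}\,{\rm Tr}(\Psi'\Psi^{-1})^2 .
$$
The two expressions agree because $\Psi'\Psi^{-1}$ is rational and $O(1/z)$. For a function $h(z)$, write $[h]_x$ for ${\rm sech}(\epsilon_1\partial_z/2)\,h$ at $z=x$, and $[h]_y$ for ${\rm sech}(\epsilon_2\partial_z/2)\,h$ at $z=y$. Since $(\theta_\epsilon')^2$ is even and has no residue,
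$$
\partial_\mu\ln\tau=-\tfrac14\big[{\rm Tr}\,\sigma_1\Phi_y^{-1}\Phi_y'\big]_y=-\tfrac14\big[{\rm Tr}\,\sigma_3\Phi_x^{-1}\Phi_x'\big]_x=-\frac1{16\mu}+\dots\tag{2.12}
$$

### 2.3 The genus expansion

Set $x=0$, $y=\mu$, $\epsilon_1=i$, $\epsilon_2=i/R$. In this subsection we omit $C_0$, and truncate $S,\Phi_x,\Phi_y,\theta_i$ after order $m$ in $\epsilon^2$. The matrix $X=e^{-iC\vartheta}Y$ is unimodular and has the jump $e^{-i\vartheta}J$. We construct an approximation to it.

To account for the bottom of the sea, replace $\Psi^\circ$ by
$$
\Psi^\circ_\Lambda=\kappa_\Lambda^{-\sigma_1/2}\Big(\frac{1+\kappa_\Lambda\sqrt{\mu/\Lambda}}{1+\kappa_\Lambda}\Big)^{\sigma_3/2}\Big(\frac z\mu\Big)^{\sigma_3/4},\qquad 
\kappa_\Lambda=\sqrt{\frac{\Lambda(\mu-z)}{\mu(\Lambda-z)}} .
$$
Direct inspection shows the following.

- $\Psi^\circ_\Lambda z^{-\sigma_3/4}$ is analytic and invertible off $[\mu,\Lambda]$, including at infinity.
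- On $(\mu,\Lambda)$ the jump of $\Psi_\Lambda^\circ$ is $i\sigma_1$.
- Near $\Lambda$ it is an analytic matrix times $(z-\Lambda)^{\sigma_1/4}$.

Let $D_0,D_\mu$ be the discs of radius $\mu/3$ about $0$ and $\mu$, and let $D_\Lambda$ be the disc of radius $\Lambda/2$ about $\Lambda$. Put $\gamma_\Lambda=\frac{i\pi}2C\big(\chi(\Lambda-E)^2-1_{E<\Lambda}\big)$. This function is $O(1/\Lambda)$ on $\partial D_\Lambda$, and its logarithm at $\Lambda$ cancels the singularity of $\Psi_\Lambda^\circ$. Define
$$
\Pi=\begin{cases}
\Phi_x&\text{in }D_0,\\
\Phi_y\,e^{\gamma\sigma_1}e^{-\varphi\sigma_3}&\text{in }D_\mu,\\
S\,\Psi^\circ_\Lambda\,e^{\gamma_\Lambda\sigma_1}e^{-\theta_i\sigma_3}&\text{in }D_\Lambda,\\
S\,\Psi^\circ_\Lambda\,e^{-\theta_i\sigma_3}&\text{elsewhere.}
\end{cases}
$$
The jumps of ${\cal E}=\Pi(\infty)X\Pi^{-1}$ differ from the identity as follows.

- On $\partial D_0$ and $\partial D_\mu$, by $O(\mu^{-2m-2})$. This follows from (2.11), the expansions of $\varphi$ and $\gamma$, and $\Psi_\Lambda^\circ-\Psi^\circ=O(\sqrt{\mu/\Lambda})$.
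- On $[1,2\mu/3]$, by an amount exponentially small in $\mu$. Inside $D_\mu$ there is no jump.
- On $[4\mu/3,\Lambda]$, by $O(E^{-2m-2}\sqrt{E/\mu})$ outside $D_\Lambda$ and by $O(\Lambda^{-2m-1})$ inside. These are the errors $\varphi-\theta_i$ and $\vartheta_\mu-\frac\pi2$, multiplied by the norms of the conjugating matrices.
- On $\partial D_\Lambda$, by $O(\Lambda^{-1}\sqrt{\Lambda/\mu})$.

In the variable $z/\mu$, all these differences are $O(\mu^{-2m-2})$ in both $L^4$ and $L^\infty$. The contour consists of a line and three circles, so its Cauchy operators are uniformly bounded on $L^4$ [14]. The singular integral equation for ${\cal E}$ is then solved by its Neumann series. Hence $Y$ exists, and ${\cal E}=1+O(\mu^{-2m-2})$ on compact subsets of $D_\mu$ in the variable $z/\mu$. In $D_\mu$ we conclude that
$$
Y=e^{iC\vartheta}\,\Phi\,e^{\gamma\sigma_1}e^{-\varphi\sigma_3},\tag{2.13}
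$$
where $\Phi$ is analytic and, up to a constant left factor, asymptotic to $\Phi_y$ to all orders.

We insert this in (2.8). The region $|E-\mu|>\mu/4$ is negligible. Indeed, the estimate just made bounds $Y_\pm$ and $Y_\pm^{-1}$ in $L^4[0,\Lambda]$ by a power of $\Lambda$. The identity $Y'Y^{-1}=C(Y_-J'Y_+^{-1})$ gives a similar bound for $Y_\pm'Y_\pm^{-1}$ in $L^2$. So the sum in (2.8) is bounded in $L^1$ by a power of $\Lambda$, while $\dot\vartheta$ is exponentially small in $\mu$ in that region.

On the remaining interval, $\dot\vartheta=-\frac{\pi R}2{\rm sech}\,\pi R(E-\mu)$ is even about $\mu$. Moreover $\gamma'=iC\vartheta_\mu'$, since both sides have the same jump and vanish at infinity. Hence $(iC\vartheta)'=\gamma'+O(\mu^{-\infty})$ there. The sum in (2.8) becomes
$$2(\gamma_+'+\gamma_-')+{\rm Tr}\,\sigma_1\Phi^{-1}\Phi' ,$$
and its first term is odd about $\mu$. Therefore
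$$
\dot F_{\rm tw}=-\frac R4\int_{|E-\mu|<\mu/4}\frac{{\rm Tr}\,\sigma_1\Phi^{-1}\Phi'}{\cosh\pi R(E-\mu)}\,dE+O(\mu^{-\infty}).
$$
Expand the trace about $\mu$ and use $R\int e^{tE}\,{\rm sech}(\pi RE)\,dE=\sec(t/2R)$. The result is (2.12).

*The twisted partition function is thus given, in every genus and up to a constant factor, by the tau function of (2.11). In other words $Z=e^{F_{\rm circ}/2}\,\tau$.*

## 3. The lattice KdV equation and the string equation

We return to the formal problem. A tilde will denote the shift $x\to x-\epsilon_1$, and a hat the shift $y\to y+\epsilon_2$. Put $\alpha=x-\epsilon_1/2$ and $\beta=y+\epsilon_2/2$, and define
$$
L_1=(z-\alpha)^{1/2}\,\tilde\Psi\sigma_1\Psi^{-1},\qquad L_2=(\beta-z)^{1/2}\,\hat\Psi\sigma_3\Psi^{-1}.
$$
Since $\sigma_1$ and $\sigma_3$ anticommute, (2.9) and (2.11) give
$$
\begin{aligned}
L_1&=\tilde\Phi_x\sigma_1(z-\alpha)^{(1-\sigma_3)/2}\Phi_x^{-1}=(z-\alpha)^{1/2}\,\tilde\Phi_y\sigma_1\Phi_y^{-1},\\
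L_2&=\hat\Phi_y\sigma_3(\beta-z)^{(1+\sigma_1)/2}\Phi_y^{-1}=(\beta-z)^{1/2}\,\hat\Phi_x\sigma_3\Phi_x^{-1}.
\end{aligned}\tag{3.1}
$$
Both matrices are regular at $x$ and at $y$, so they are entire. At infinity,
$$
L_1=\sqrt{1-\tfrac\alpha z}\;\tilde\Phi_\infty\begin{pmatrix}0&z\\1&0\end{pmatrix}\Phi_\infty^{-1},\qquad
L_2=\sqrt{1-\tfrac\beta z}\;\hat\Phi_\infty\begin{pmatrix}0&-z\\1&0\end{pmatrix}\Phi_\infty^{-1}.
$$
This fixes them except for the constants in the upper right entries, which follow from $\det L_1=\alpha-z$ and $\det L_2=z-\beta$. We get
$$
L_1=\begin{pmatrix}-u&z-\alpha-u\tilde u\\1&\tilde u\end{pmatrix},\qquad 
L_2=\begin{pmatrix}u&\beta-z-u\hat u\\1&-\hat u\end{pmatrix}.\tag{3.2}
$$
By construction $\tilde L_2L_1=-\hat L_1L_2$. The upper left entry of this identity is
$$
(\tilde u+\hat u)(u+\hat{\tilde u})=\beta-\alpha.\tag{3.3}
$$
If the sign of $u$ is alternated in one lattice direction, (3.3) is the lattice potential KdV equation and (3.2) is its Lax pair [15]. Here $u$ depends only on $\mu$, and $\beta-\alpha=\mu+(\epsilon_1+\epsilon_2)/2$. After a shift of $\mu$, eq. (3.3) is (1.1).

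To relate $\tau$ to $u$, consider $P(z)=\Phi_y(z)v$. By (3.1), $L_2(\beta)P(\beta)=0$. Hence
$$
P(\beta)=\nu\,(\hat u,1)^t\tag{3.4}
$$
for some series $\nu(\mu)$. The order zero solution gives $\nu=1+O(\epsilon/\mu)$.

We claim that $\nu=\hat\tau/\tau$. The matrix $B=\partial_x\Psi\,\Psi^{-1}$ is regular at $y$ and vanishes at infinity. It therefore equals its polar part at $x$, so that
$$
B(\beta)=-\frac14\Big[\frac{\Sigma(z)}{\beta-z}\Big]_x,\qquad \Sigma=\Phi_x\sigma_3\Phi_x^{-1}.
$$
From (3.2), $L_2^{-1}L_2'=(\hat u,1)^t(0,1)/(z-\beta)$. Using the last expression for $L_2$ in (3.1) and the second form of (2.12), we find
$$
\partial_\mu\ln\frac{\hat\tau}\tau=-\tfrac14\big[{\rm Tr}\,\Sigma L_2^{-1}L_2'\big]_x=-(0,1)\,B(\beta)\,(\hat u,1)^t .
$$
Since $\partial_xP=BP$, the right hand side equals $-\partial_x\ln\nu=\partial_\mu\ln\nu$. Both $\nu$ and $\hat\tau/\tau$ are series in $\epsilon/\mu$ starting with 1, which proves the claim.

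Finally, the last expression for $L_1$ in (3.1) gives $\tilde P(\beta)=(\beta-\alpha)^{-1/2}L_1(\beta)P(\beta)$. Its lower component reads
$$
\frac{\tau\,\hat{\tilde\tau}}{\tilde\tau\,\hat\tau}=\frac{\tilde\nu}\nu=\frac{\tilde u+\hat u}{\sqrt{\beta-\alpha}} .
$$
After the same shift of $\mu$, this is
$$
-4\sin\frac{\partial_\mu}2\,\sin\frac{\partial_\mu}{2R}\;F_{\rm tw}=\ln\frac{U_-}{\sqrt\mu}.\tag{3.5}
$$
Adding one half of (2.4) gives (1.2).

*The orbifold string therefore has the string equation (1.1), and (1.2) reconstructs its partition function in every genus.*

### 3.1 Low genera and dualities

For explicit calculations it is convenient to write $U_\pm=\sqrt{\mu+D^2}\pm D$. Then (1.1) is equivalent to
$$
D=-\tan\frac{\partial_\mu}2\,\tan\frac{\partial_\mu}{2R}\,\sqrt{\mu+D^2},
$$
which is solved by iteration. The right hand side of (3.5) is $-{\rm arsinh}(D/\sqrt\mu)$. One finds
$$
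F_{\rm tw}=-\frac1{16}\ln\mu+\frac{3\,(1+R^{-2})}{512\,\mu^2}+\frac{23+26R^{-2}+23R^{-4}}{8192\,\mu^4}+\dots\tag{3.6}
$$
The first term is the world-sheet torus amplitude, eq. (2.7) of [9], now obtained from the matrix model at every radius. The next two are the genus 2 and genus 3 amplitudes.

The conformal field theory [7] predicts two exact properties, neither of which is visible in (2.3). Both now follow.

The first is T-duality. Eqs. (1.1) and (3.5) are homogeneous in $\mu,\epsilon_1,\epsilon_2$ and symmetric in $\epsilon_1,\epsilon_2$. Hence the genus $g\geq2$ term of $F_{\rm tw}$ is $\mu^{2-2g}$ times a symmetric form of degree $g-1$ in $1$ and $R^{-2}$, with rational coefficients. Together with (2.4), this gives
$$
\ln Z(\mu,R)=\ln Z(R\mu,1/R)\tag{3.7}
$$
in every genus, up to the usual non-universal polynomial of degree two in $\mu$.

The second is the meeting of the two lines at the Kosterlitz–Thouless point. At $R=1$ we have $\epsilon_+=i$ and $\epsilon_-=0$. By (2.9), the series $u=\frac12e^{2\theta_i(\mu)}$ satisfies
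$$
4\,u(\mu+\tfrac i2)\,u(\mu-\tfrac i2)=\mu.\tag{3.8}
$$
Adding (3.8) at $\mu+\frac i2$ and at $\mu-\frac i2$ shows that this $u$ solves (1.1). Then $\ln U_-=\frac12\sec(\partial_\mu/2)\ln\mu$, and (1.2) becomes
$$-4\sin\frac{\partial_\mu}2\,\sin\partial_\mu\,\ln Z=\ln\mu .$$
This is (2.4) at radius $\frac12$. With the same proviso as before,
$$
\ln Z(\mu,1)=F_{\rm circ}(\mu,\tfrac12)=F_{\rm circ}(\tfrac\mu2,2).\tag{3.9}
$$

For rational $R$, eq. (1.1) is an ordinary difference equation, a reduction of the type studied in [16]. At the four-state Potts point $R=2$ it reads
$$
U_-(\mu)\,\big[U_-(\mu+\tfrac i2)-U_-(\mu)+U_-(\mu-\tfrac i2)\big]=\mu .
$$
Up to alternating signs, this is the discrete Painlevé I equation.

## 4. Correlation functions of tachyons

Let $c_E,c_E^\dagger$ be the fermion operators at the midpoint $t=\pi R/2$ of the interval. There the state is $\exp(\frac12\iint Kc^\dagger c^\dagger)|0\rangle$, so Wick's theorem holds with
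$$
\langle cc^\dagger\rangle=G,\qquad \langle c^\dagger c^\dagger\rangle=-\langle cc\rangle=KG .
$$
By (2.7), all the propagators are given by the kernel $r$.

Put $s=-iR(E-\mu)$, so that $f=e^{i\pi s}$ near the Fermi level. We insert (2.10) and (2.13) in (2.6) and use the reflection formula. To all orders in $1/\mu$,
$$
r(E,E')=\frac{\Gamma(\frac34+\frac s2)\Gamma(\frac34-\frac s2)\Gamma(\frac14+\frac{s'}2)\Gamma(\frac14-\frac{s'}2)}{4\pi^3(E-E')}\,N(E,E'),\tag{4.1}
$$
where $N(E,E')=v^t\Phi_y(E)^{-1}\Phi_y(E')v$. The Gamma functions have poles at the Matsubara points $z_\omega=\mu+i\omega/R$. In the first variable $\omega$ runs over $I_3=\{\pm\frac32,\pm\frac72,\dots\}$, and in the second over $I_1=\{\pm\frac12,\pm\frac52,\dots\}$.

We define the tachyons by the prescription used on the circle [3, 13]. Far from the barrier the fermion splits into two chiral components. We keep one of them, since the orbifold reflection exchanges the two. In the coordinate $\xi\propto(\lambda e^{-it})^{1/R}$, this component and its conjugate are
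$$
\psi(\xi)=\sqrt{\tfrac{iR}\xi}\int dE\,\rho^{-1/2}(i\xi)^{-s}c_E,\qquad 
\psi^*(\xi)=\sqrt{\tfrac{iR}\xi}\int dE\,\rho^{1/2}(i\xi)^{s}c_E^\dagger,
$$
where $\rho(E)=[\Gamma(\frac12+iE)/\Gamma(\frac12-iE)]^{1/2}$ is the reflection phase. The tachyon ${\cal T}_n$, with matter part $\cos(nX/R)$, is the coefficient of $\xi^{-n-1}$ in $:\!\psi^*\psi\!:$. Its correlators are by definition read off from the power series in $1/\xi$ produced by the Matsubara poles. These poles are taken in the upper half plane for $\psi$ and in the lower one for $\psi^*$.

The term $1/(1+f^2)$ in $G$ produces the free propagator $1/(\xi_1-\xi_2)$. The pole of $r$ at $E=E'$ does not contribute. It cancels in $r+r^t$, and in $r-r^t$ it multiplies an antisymmetrized integrand which vanishes on the diagonal. What remains are double residues:
$$
\begin{aligned}
\langle\psi(\xi_1)\psi^*(\xi_2)\rangle&=\frac1{\xi_1-\xi_2}+\sum A_{\omega,-\omega'}\,\xi_1^{-\omega-\frac12}\xi_2^{-\omega'-\frac12},\\
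\langle\psi(\xi_1)\psi(\xi_2)\rangle&=\sum A_{\omega,\omega'}\,\xi_1^{-\omega-\frac12}\xi_2^{-\omega'-\frac12},\\
\langle\psi^*(\xi_1)\psi^*(\xi_2)\rangle&=\sum A_{-\omega,-\omega'}\,\xi_1^{-\omega-\frac12}\xi_2^{-\omega'-\frac12}.
\end{aligned}\tag{4.2}
$$
The sums run over positive half-integers. The matrix $A$ is antisymmetric, and vanishes on $I_1\times I_1$ and on $I_3\times I_3$. The residue of $\Gamma(b+\frac s2)\Gamma(b-\frac s2)$ at $s=\pm2(b+l)$ is $\mp2(-1)^l\Gamma(2b+l)/l!$. Hence, for $\omega\in I_3$ and $\omega'\in I_1$,
$$
A_{\omega,\omega'}={\rm sgn}(\omega')\,\frac{a_\omega a_{\omega'}}{\omega-\omega'}\;\ell_\omega\ell_{\omega'}\,N(z_\omega,z_{\omega'}),\tag{4.3}
$$
with
$$
a_{\pm(2l+\frac32)}=\frac{(\frac32)_l}{l!},\qquad a_{\pm(2l+\frac12)}=\frac{(\frac12)_l}{l!},\qquad \ell_\omega=\rho(z_\omega)^{-{\rm sgn}(\omega)/2}.
$$

The Lax pair evaluates $N$ at exactly these points. Let $\epsilon=i/R$, let a subscript $k$ denote the shift $\mu\to\mu+k\epsilon$, and put $\beta_k=z_{k+1/2}$. Write ${\cal L}_k$ for the shifted $L_2$, and set $Q=\Phi_y\sigma_3v$. Then $\det(Q,P)=1$ and $N(z,z')=\det(Q(z),P(z'))$. From (3.1),
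$$
{\cal L}_kP_k=(\beta_k-z)\,Q_{k+1},\qquad {\cal L}_kQ_k=P_{k+1}.\tag{4.4}
$$
Using (3.4) and ${\cal L}_k(\beta_k)=(u_k,1)^t(1,-u_{k+1})$, we have the initial values
$$
P_k(\beta_k)=\frac{\tau_{k+1}}{\tau_k}\begin{pmatrix}u_{k+1}\\1\end{pmatrix},\qquad 
P_{k+1}(\beta_k)=\frac{\tau_k}{\tau_{k+1}}\begin{pmatrix}u_k\\1\end{pmatrix}.\tag{4.5}
$$
For $k\ge0$, run (4.4) down to index 0 starting from the first vector. For $k<0$, run it up starting from the second. One arrives at $P(\beta_k)$ when $k+\frac12\in I_1$ and at $Q(\beta_k)$ when $k+\frac12\in I_3$, which are the vectors needed in (4.3).

Moreover, (2.4) and Stirling's formula give $\ln\rho(\beta_k)=F_{{\rm circ},k}-F_{{\rm circ},k+1}$. So the leg factor $\ell_\omega$ turns the ratio of tau functions in (4.5) into the same ratio of full partition functions. Each $A_{\omega,\omega'}$ is thus a product of two such ratios and an explicit polynomial in the $u_k$.

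As an example, Wick's theorem and (4.3) give
$$
\langle{\cal T}_1{\cal T}_1\rangle=\frac{W_++W_-}2,\qquad \langle{\cal T}_2\rangle=\frac{W_+-W_-}2,
$$
where $W_\pm=\ell_{\pm3/2}\,\ell_{\mp1/2}\,N(z_{\pm3/2},z_{\mp1/2})$. One step of (4.4) yields
$$
W_+=\frac{Z(\mu+2\epsilon)\,Z(\mu-\epsilon)}{Z(\mu+\epsilon)\,Z(\mu)}\Big(1-\frac{(u_2-u_0)(u_1-u_{-1})}\epsilon\Big),\tag{4.6}
$$
and $W_-$ is obtained by $\epsilon\to-\epsilon$.

At leading order $\langle{\cal T}_1{\cal T}_1\rangle=\mu^{1/R}$, as on the circle. The one-point function begins on the torus, with $\langle{\cal T}_2\rangle=\frac{i(2-R)}{4R^2}\mu^{1/R-1}+\dots$. At $R=1$, eq. (3.8) reduces (4.6) to $W_\pm=\mu\pm\frac i4$. Hence $\langle{\cal T}_1{\cal T}_1\rangle=\mu$ with no higher genus correction. This is the behaviour of a tachyon of unit momentum on a circle, in agreement with (3.9).

The propagators (4.2) are those of a state obtained from the vacuum by the exponential of a fermion bilinear which does not conserve charge. The generating function $\langle\exp\sum t_n{\cal T}_n\rangle$ is consequently a tau function of the $D_\infty$, or Pfaff, hierarchy [17]. This realizes the Pfaffian structure anticipated in [9].

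*All tachyon correlation functions of the orbifold, in all genera, are determined by the single series $u$.*

## 5. Discussion

The three structures that tie the two-matrix model to the circle in [1] all have counterparts on the orbifold. The string equation becomes the nonlinear equation (1.1). The tachyon correlators are given by (4.2)–(4.5). The Toda hierarchy gives way to the lattice KdV equation in the cosmological constant, and to the Pfaff hierarchy in the tachyon couplings.

These are results about the matrix model in the standard scaling limit (2.2)–(2.3). We have not derived that limit from a particular confining potential, and we have ignored effects exponentially small in $\mu$. The comparison with the world-sheet theory rests on the torus amplitude and on the all-genus properties (3.7) and (3.9). The higher terms of (3.6) are predictions for the integrals over moduli space.

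We have not treated insertions of twist fields, or the three isolated $c=1$ theories associated with the affine $E$ diagrams. It would be interesting to know whether the latter also admit a closed string equation.
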